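\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{\bf Cycles of consecutive lengths in Nosal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\small\noindent{\bf Abstract:}
Nikiforov asked which cycle lengths must occur in an $n$-vertex graph with spectral radius
$\rho>\sqrt{\lfloor n^2/4\rfloor}$. Li and Ning obtained all lengths up to $(\frac14-o(1))n$,
and Ning and Zhai reached the asymptotically optimal bound $(\frac{3-\sqrt5}{2}-o(1))n$.
We solve the problem under Nosal's weaker condition $\rho>\sqrt m$, where $m$ is the number
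of edges. This condition also admits sparse graphs. We show that for $7\le\ell\le\rho+1$ such a graph
has cycles of all lengths from $3$ to $\ell$ as soon as $\rho$ exceeds the spectral radius of
an explicit $n$-vertex graph without $C_\ell$. The threshold is exact, and $n$ need not be large.
Moreover, the cycles pass through any prescribed vertex of maximum Perron weight, and this
vertex is adjacent to about half of the vertices of each of them.
\end{minipage}
\end{center}

We study a question of Nikiforov \cite{N08} on cycle lengths below the range of spectral radii
for which it was asked. All graphs are finite and simple. We write $\rho(G)$, $\delta(G)$ and $e(G)$ for the
spectral radius, minimum degree and size of $G$, and $G_1\vee G_2$ for the join of two graphs. For a vertex set $X$,
$e(X)$ is the number of edges inside $X$, and $d_X(v)$ is the number of neighbours of $v$ in $X$.
A \emph{Perron vertex} is a vertex at which some nonnegative eigenvector for $\rho(G)$ takes its maximum.

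An $n$-vertex graph with more than $n^2/4$ edges has cycles of all lengths from $3$ to
$\lfloor\frac{n+3}{2}\rfloor$ (see \cite{B78}). Nikiforov asked for the spectral analogue.

\begin{problem}[Nikiforov \cite{N08}]\label{prob}
Find the largest $C$ such that, for each $\varepsilon>0$ and all large $n$, every $n$-vertex graph $G$ with
$\rho(G)>\sqrt{\lfloor n^2/4\rfloor}$ contains $C_t$ for all $3\le t\le(C-\varepsilon)n$.
\end{problem}

Nikiforov showed that $\frac1{320}\le C\le\frac{3-\sqrt5}{2}$. The lower bound was raised to $\frac1{160}$ by Ning and
Peng \cite{NP20}, to $\frac17$ by Zhai and Lin \cite{ZL23}, to $\frac14$ by Li and Ning \cite{LN23}, and to $\frac13$ by
Zhang \cite{Z24}. Using the regularity lemma, Ning and Zhai \cite{NZ26} then proved that $C=\frac{3-\sqrt5}{2}$.

A graph with $m$ edges is a \emph{Nosal graph} if $\rho>\sqrt m$. Nosal \cite{N70} proved that such a graph has a triangle.
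Every graph in Problem \ref{prob} is a Nosal graph: this is clear if $m\le n^2/4$, and otherwise
$\rho\ge 2m/n>\sqrt m$. The converse is far from true, since a Nosal graph can have spectral radius of any order
of magnitude between $\sqrt n$ and $n$. We find the sharp answer to Nikiforov's question in this whole class.

For $n\ge\ell\ge5$, write $\ell=2k+1+\pi$ with $\pi\in\{0,1\}$. Let $S(n,\ell)$ be $K_k\vee(n-k)K_1$ if $\pi=0$, and
this graph with one more edge if $\pi=1$. It has no cycle of length $\ell$ or more. The eigenvalue equations show that its
spectral radius is the root $z>k$ of
\begin{equation}\label{eq:split}
z^2-(k-1)z-\frac{2\pi k}{z-1}=k(n-k).
\end{equation}
The left side is increasing for $z\ge k$.

\begin{thm}\label{thm:main}
Let $\ell\ge5$. Let $G$ be a graph with $n$ vertices and $m$ edges which, apart from isolated vertices, is not complete
bipartite. Suppose that $\rho=\rho(G)$ satisfies
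\[
\rho\ge\sqrt m,\qquad \rho\ge\ell-1\ \ (\rho\ge6\text{ if }\ell=6),\qquad \rho>\rho(S(n,\ell)).
\]
Then, for every Perron vertex $u$ and every $t\in[3,\ell]$, $G$ has a cycle of length $t$ containing $u$ and at least
$\lfloor\frac{t-1}{2}\rfloor$ neighbours of $u$.
\end{thm}

The third inequality is sharp because $S(n,\ell)$ is a Nosal graph. Indeed, for $\ell\ne6$ and $n\ge3k+6$ we have
$\rho(S(n,\ell))\ge\ell-1$, so $S(n,\ell)$ has the largest spectral radius among all $n$-vertex Nosal graphs without $C_\ell$.
In the first inequality, $m$ cannot be replaced by $m-1$, as a large $K_{a,a}$ with a pendant edge shows.
The second cannot be replaced by $\rho>\ell-2$, as $K_{\ell-1}$ with a pendant edge shows. Finally, in $K_{a,a}$ plus one edge,
no vertex has more than $\lfloor t/2\rfloor+1$ neighbours on a cycle of length $t$.

\begin{cor}\label{cor}
Let $G$ be a Nosal graph of order $n$, and let $0<c\le\frac23$. If $\rho(G)\ge cn$, then $G$ contains $C_t$ whenever
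\[
3\le t\le\Big(1+c-\sqrt{(1-c)(1+3c)}\Big)n.
\]
Also, every $n$-vertex graph $G$ with $\rho(G)>\sqrt{\lfloor n^2/4\rfloor}$ contains $C_t$ for all $3\le t\le\frac{3-\sqrt5}{2}n$.
\end{cor}

Here $c$ may depend on $n$, and for each fixed $c$ the graphs $S(n,\ell)$ show that the coefficient is best possible.
The second statement is the theorem of Ning and Zhai with no $\varepsilon$ and no lower bound on $n$.

Two other lines of work are close to ours. For even cycles, the threshold $\rho(S(n,2k+2))$ was established by
Cioab\u a, Desai and Tait \cite{CDT24} for $n\ge k^{O(k)}$, and by Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ26} for large $k$ and
$n$ at least a large constant times $k$. For odd cycles this threshold fails without a further hypothesis, because of bipartite graphs.
Conditions in terms of $m$ alone were found by Zhai, Lin and Shu \cite{ZLS21} and by Li, Zhai and Shu \cite{LZS24}. To force
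$C_{2k+1}$ they need $\rho$ to exceed $\sqrt m$ by about $\frac{k-1}{2}$, whereas Theorem \ref{thm:main} needs no excess.

Our starting point is the standard expansion of $\rho^2$ at a Perron vertex, as in \cite{ZLS21}. Paths with both ends in the
neighbourhood of a vertex were used by Nikiforov \cite{N10}. The Voss--Zuluaga theorem was applied to Problem \ref{prob} in
\cite{LN23}. The even case of Lemma \ref{lem:core}, and the use of level sets of the eigenvector, appear in essentially the same
form in \cite{KLSWZ26}. We combine these ideas with Kopylov's disintegration method \cite{K77} and with a function $h$
that measures, vertex by vertex, the difference between the two sides of \eqref{eq:split}.

We shall use five classical results. A \emph{linear forest} is a disjoint union of paths.

\begin{theoremA}[Erd\H os and Gallai \cite{EG59}]\label{thm:EG}
A graph of order $N$ with no path on $2k$ vertices has at most $(k-1)N$ edges.
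\end{theoremA}

\begin{theoremA}[P\'osa \cite{P63}]\label{thm:Posa}
Let $r\ge0$, and let $F$ have order $N\ge3$ and $\delta(F)\ge\frac{N+r}{2}$. Then every linear forest in $F$ with at most $r$ edges
lies on a Hamilton cycle. In particular, $F$ is hamiltonian.
\end{theoremA}

\begin{theoremA}[Bondy \cite{B71}]\label{thm:Bondy}
A non-bipartite hamiltonian graph with $N$ vertices and at least $N^2/4$ edges has cycles of all lengths from $3$ to $N$.
\end{theoremA}

\begin{theoremA}[Voss and Zuluaga \cite{VZ77}]\label{thm:VZ}
Let $F$ be $2$-connected, with $\delta(F)\ge d\ge3$ and at least $2d+1$ vertices. Then $F$ has an even cycle of length at least $2d$.
If $F$ is not bipartite, it also has an odd cycle of length at least $2d-1$.
\end{theoremA}

\begin{theoremA}[Kopylov \cite{K77}]\label{thm:Kop}
Let $P$ be a path with ends $y,z$ and at least three vertices in a $2$-connected graph $F$. Then $F$ has a cycle of length at least
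$\min\{|V(P)|,\,d_{V(P)}(y)+d_{V(P)}(z)\}$.
\end{theoremA}

The proof of Theorem \ref{thm:main} rests on five lemmas, in which $\ell=2k+1+\pi\ge5$ is fixed. For disjoint vertex sets $X$ and $Y$,
we say that $Y$ \emph{attaches to $X$ with degree $r$} if $Y$ can be ordered so that each of its vertices has at most $r$ neighbours
among $X$ and the preceding vertices of $Y$. The first lemma is due to Kopylov, and we include his short argument.

\begin{lem}\label{lem:Kop}
Let $F$ be a $2$-connected graph with no cycle of length at least $\ell$, and let $U\neq\emptyset$ satisfy $\delta(F[U])\ge k+1$.
Then there is a set $K\supseteq U$ with $|K|\le\ell-1$ such that $V(F)\setminus K$ attaches to $K$ with degree $\ell-|K|$.
\end{lem}

\begin{proof}
We may assume that adding any edge to $F$ creates a cycle of length at least $\ell$. We claim that if
$\delta(F[X])+\delta(F[X'])\ge\ell$, then any two distinct vertices $y\in X$ and $z\in X'$ are adjacent. If not, choose a nonadjacent such pair and
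a $y$--$z$ path $P$ so that $P$ is as long as possible. Then $P$ has at least $\ell$ vertices. A neighbour of $y$ in $X$ outside $P$
would be adjacent to $z$ by the choice of $P$, and would close a long cycle. So all neighbours of $y$ in $X$ lie on $P$. Likewise all
neighbours of $z$ in $X'$ lie on $P$. This contradicts Theorem \ref{thm:Kop}.

Let $K$ be the largest set with $\delta(F[K])\ge k+1$. By the claim, $K$ is a clique, so $k+2\le|K|\le\ell-1$. Let $K'$ be the largest set with
$\delta(F[K'])\ge\ell-|K|+1$. Then $K'\supseteq K$, since $\ell-|K|\le k$. By the claim, a vertex of $K'\setminus K$ would be adjacent to all of $K$,
contrary to the maximality of $K$. So $K'=K$, and repeatedly deleting vertices of degree at most $\ell-|K|$ reduces $F$ to $F[K]$.
\end{proof}

For the other four lemmas, fix a graph $G$ and a vertex $u$, and put
\[
A=N(u),\qquad B=V(G)\setminus(A\cup\{u\}).
\]
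A cycle is \emph{good} if it has length $\ell$ and contains $u$ and at least $k$ vertices of $A$.
\emph{In Lemmas \ref{lem:core}--\ref{lem:dense} we assume that $G$ has no good cycle.}

Let $G'$ be obtained from $G$ by deleting all edges inside $B$, and let $H=G'-u$. We identify subgraphs with their vertex sets when convenient.
Let $C^*$ be the largest subset of $V(H)$ in which every vertex has at least $k+1$ neighbours in $C^*\cup\{u\}$ in $G'$. Then
\begin{equation}\label{eq:order}
V(H)\setminus C^*\ \text{ attaches to }C^*\cup\{u\}\text{ with degree $k$ in }G'.
\end{equation}
The components of $H[C^*]$ are called \emph{cores}. Each core has at least $k+1$ vertices in $A$. A core is \emph{small} if it has
at most $\ell-2$ vertices, and \emph{large} otherwise.

\begin{lem}\label{lem:core}
If $C$ is a large core, then $\ell$ is odd and $C\cap A$ is independent.
\end{lem}

\begin{proof}
We first show that $G'$ has no cycle whose length is at least $\ell$ and has the parity of $\ell$. If such a cycle avoids $u$,
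replace one of its vertices by $u$, choosing a vertex of $B$ if there is one. So we may write the cycle as $uv_1\cdots v_ru$, and we take
it as short as possible. Suppose that $r\ge\ell+1$. If $v_2\in B$, then $v_3\in A$ and we can omit $v_1,v_2$. If $v_2\in A$, then, since
$v_{\ell-1}$ or $v_\ell$ is in $A$, one of $uv_1\cdots v_{\ell-1}u$ and $uv_2\cdots v_\ell u$ is a shorter cycle of the same kind. Hence $r=\ell-1$.
No two consecutive $v_i$ lie in $B$, so the cycle is good, a contradiction.

The graph $F=G'[C\cup\{u\}]$ has minimum degree at least $k+1$ and at least $\ell$ vertices. It is $2$-connected, because $C$ is connected
and every vertex of $C\cap B$ has at least two neighbours in $C\cap A$. Suppose that $\ell$ is even or that $C\cap A$ contains an edge. In the latter
case $F$ has a triangle. We now obtain a cycle of the excluded kind from Theorem \ref{thm:Posa} if $|V(F)|=\ell$, from Theorems \ref{thm:Posa} and
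\ref{thm:Bondy} if $|V(F)|=2k+2>\ell$, and from Theorem \ref{thm:VZ} if $|V(F)|\ge2k+3$.
\end{proof}

Call $S\subseteq V(H)$ \emph{dense} if $|S|\le\ell-2$ and $\delta(G[S\cup\{u\}])\ge k+1$. Every small core is dense. A dense set $S$ has at least $k+1$
vertices in $A$, and $G[S]$ is connected. Let $G_S$ be obtained from $G'$ by restoring all edges of $G$ that meet $S$, and let $D_S$ be the
component of $G_S-u$ containing $S$. Then $D_S$ is a union of components of $H$, and it is a single component if $S\subseteq A$.

\begin{lem}\label{lem:struct}
Let $S$ be a maximal dense set. There is a partition $D_S=S\cup J\cup R$ with $\tau:=\ell-1-|S|-|J|\ge1$ such that, in $G_S$, the set $J$ attaches to
$S\cup\{u\}$ with degree $k$, and $R$ attaches to $S\cup J\cup\{u\}$ with degree $\tau$. If $\tau=1$, then $R\subseteq B$.
\end{lem}

\begin{proof}
Put $U=S\cup\{u\}$ and $\tau_0=\ell-|U|$. Then $1\le\tau_0\le\ell/2-1\le k$. An \emph{ear} is a path of $G_S$ with distinct ends in $U$ and with a nonempty
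interior outside $U$. Of any two consecutive interior vertices of an ear, one lies in $A$. An \emph{ear system} is a family of ears with disjoint
interiors whose pairs of ends are distinct and form a linear forest on $U$. Its \emph{weight} is the total number of interior vertices.

\smallskip
\emph{Step 1: every ear system has weight less than $\tau_0$.} Otherwise choose one of least weight $\omega\ge\tau_0$, with $r$ ears.
Take one of its ears $py_1\cdots y_ip'$, with $p=u$ if $u$ is an end of some ear. If $i\le2$, delete this ear. If $i\ge3$, replace it by $uy_j\cdots y_ip'$,
where $j\in\{2,3\}$ and $y_j\in A$. We obtain an ear system of weight $\omega-1$ or $\omega-2$. So $\omega\in\{\tau_0,\tau_0+1\}$.

Suppose that $\omega=\tau_0$. Add the pairs of ends to $G[U]$ as edges. Since $|U|+r\le\ell\le2(k+1)$, Theorem \ref{thm:Posa} gives a Hamilton cycle
through these $r$ edges. Replacing them by the ears gives a good cycle.

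So $\omega=\tau_0+1\le k+1$. By minimality, every ear has at least two interior vertices. If $u$ is not an end of any ear, then every ear has at least three,
since an ear with two could be replaced by an ear to $u$ with one. In both cases at most $k+1$ vertices are ends of ears or equal to $u$.
Let $z$ be another vertex of $U$. The graph $G[U]-z$ has minimum degree at least $k$. As $r\le\lfloor\frac{\tau_0+1}{2}\rfloor$, we have $r\le\tau_0-\pi$, that is,
$|U|-1+r\le2k$, unless $\pi=\tau_0=1$. Outside this exception, Theorem \ref{thm:Posa} applied in the same way to $G[U]-z$ gives a good cycle.

In the exceptional case $|U|=2k+1$, and there is a single ear, with two interior vertices and ends $u,p'$. By Theorem \ref{thm:Posa}, $G[U]$ has a Hamilton path
$v_0\cdots v_{2k}$ from $u$ to $p'$. It suffices to find a $u$--$p'$ path with vertex set $U\setminus\{v_1\}$, as it forms a good cycle with the ear. This is immediate if $v_0v_2$ is an edge.
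Otherwise, of the $2k-3$ indices $i\in[3,2k-1]$, at least $k-1$ have $v_0v_i\in E(G)$, and at least $k-1$ have $v_2v_{i+1}\in E(G)$. For an index with both properties, take
$v_0v_iv_{i-1}\cdots v_2v_{i+1}\cdots v_{2k}$.

\smallskip
\emph{Step 2: the partition.} The graph $G[U]$ is hamiltonian, so it lies in a block $F$ of $G_S$. Suppose that $F$ has a cycle $Z$ of length $L\ge\ell$.
If $Z$ has an edge inside $U$, then the ears on $Z$ form a system of weight at least $\ell-|U|=\tau_0$. If $Z$ has no such edge and meets $U$ in $i\ge2$ vertices, then $i\le L/2$.
Discarding a shortest ear on $Z$ leaves a system of weight at least $L-i-L/i+1\ge L/2-1\ge\tau_0$. If $Z$ meets $U$ in at most one vertex, take two disjoint $U$--$Z$ paths in $F$,
one of them trivial if $Z$ meets $U$. With the longer arc of $Z$ between them, they form an ear with at least $L/2-1\ge\tau_0$ interior vertices. Each case contradicts Step 1.

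So Lemma \ref{lem:Kop} applies to $F$ and $U$, and gives a set $K$. Put $J=K\setminus U$ and $R=D_S\setminus K$, so that $\tau=\ell-|K|$. Since $S$ is maximal,
every nonempty $J'\subseteq J$ has a vertex with at most $k$ neighbours in $U\cup J'$. Hence $J$ attaches as required.

A component of $G_S[D_S\setminus V(F)]$ is joined to exactly one vertex of the block $F$. This vertex is not $u$, because $D_S$ is connected. So the component lies in $B\setminus S$,
which is independent in $G_S$, and it is a single vertex of degree one. We place these vertices last in the order of $R$. Finally, if $\tau=1$, then $V(F)=K$ because
$F$ has no vertex of degree at most one. In this case $R\subseteq B$.
\end{proof}

We now bring in the eigenvector. Assume that $u$ is a Perron vertex and that $\rho=\rho(G)$ satisfies the second inequality of Theorem \ref{thm:main}. Let $x$ be a nonnegative eigenvector for $\rho$
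with $x_u=\max_v x_v=1$, and write $x(Z)=\sum_{v\in Z}x_v$. The eigenvalue equations at $u$ and on $A$ give
\begin{equation}\label{eq:square}
x(A)=\rho,\qquad \rho^2=|A|+\sum_{vw\in E(G[A])}(x_v+x_w)+\sum_{w\in B}d_A(w)x_w .
\end{equation}
For $Z\subseteq V(H)$, define
\[
h(Z)=(k-1)|Z\cap A|+k|Z\cap B|+(k-1)x(Z\cap A)-\sum_{v\in Z\cap A}x(N_H(v)\cap Z).
\]
The function $h$ is additive over the components of $H$, and $h(H)=k(n-1)+(k-1)\rho-\rho^2$ by \eqref{eq:square}. Put
\[
\theta=\frac{2k}{\rho-1},\qquad M=k(k-1)-\pi\theta .
\]
By \eqref{eq:split}, the inequality $\rho>\rho(S(n,\ell))$ is equivalent to $h(H)<M$.

We need two estimates. When a vertex $y$ is added to $Z$, and $Y=N_H(y)\cap Z$, the \emph{increment} of $h$ is
\begin{equation}\label{eq:inc}
\begin{cases}
k-|Y|x_y & \text{if }y\in B,\\
\big(k-1-x(Y)\big)+\big(k-1-|Y\cap A|\big)x_y & \text{if }y\in A.
\end{cases}
\end{equation}
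In particular, if $y$ has at most $r\le k$ neighbours in $Z\cup\{u\}$ in $G'$, then its increment is at least $k-r$.
Next, let $\alpha=|Z\cap A|$ and $b=|Z\cap B|$. The sum in the definition of $h(Z)$ is at most $(\alpha-1)x(Z\cap A)+\alpha x(Z\cap B)$. Therefore
\begin{equation}\label{eq:set}
h(Z)\ge k(k-1)-(\alpha-k)\big(x(Z)-k+1\big)+k\big(b-x(Z\cap B)\big).
\end{equation}

\begin{lem}\label{lem:nonneg}
If a component $E$ of $H$ contains no large core, then $h(E)\ge0$. If $Z$ is a union of components that contain no core and $|Z|\ge2$, then $h(Z)\ge2k-3$.
\end{lem}

\begin{proof}
In the order \eqref{eq:order} all increments are nonnegative. The first two vertices of $Z$ have increments at least $k-1$ and $k-2$, which proves the second statement.
A core $C$ with $|C|\le2k-1$ has $h(C)\ge0$ by \eqref{eq:set}. So we may assume that $E$ contains a small core $C$ with $|C|=2k$.

Then $\pi=1$, and $C$ is a maximal dense set with $J=\emptyset$ and $\tau=1$. By Lemma \ref{lem:struct}, each of the $N$ vertices of $E\setminus C$ has at most one neighbour in $C$ and, in the order of $R$,
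has increment at least $k-1$. Let $b=|C\cap B|$, $\alpha=2k-b>k$ and $p=x(C\cap A)$. Summing the eigenvalue equations over $C\cap A$ gives
$\rho p\le\alpha+(\alpha-1)p+\alpha b+N$. Since $\rho\ge2k+1$, it follows that $\alpha-p\ge(\alpha-N)/(b+2)$. Now $x(C)\le2k-(\alpha-p)$ and $\frac{k-b}{b+2}\le k-1$, so \eqref{eq:set} yields
\begin{align*}
h(E)&\ge k(k-1)-(k-b)\big(k+1-(\alpha-p)\big)+(k-1)N\\
&\ge b(k+1)-2k+\frac{(k-b)(2k-b)}{b+2}.
\end{align*}
The last expression is $k(k-2)$ for $b=0$, is $\frac23(k-1)(k-2)$ for $b=1$, and is positive for $b\ge2$.
\end{proof}

Put $\kappa=\frac{k-1}{2}$ if $\pi=0$, and $\kappa=k$ if $\pi=1$.

\begin{lem}\label{lem:dense}
Let $S$ be a maximal dense set with $h(D_S)<M$. Then $S\subseteq A$ and $h(D_S)\ge k(k-1)-\kappa$. Moreover, one of the following holds:

{\rm (a)} $\ell\ne6$ and $|D_S\cap A|\le\ell-2$;

{\rm (b)} $\ell$ is even and $|S|=k+1$.
\end{lem}

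\begin{proof}
Take $J,R,\tau$ from Lemma \ref{lem:struct}, and put
\[
j=|J|,\quad N=|R|,\quad \alpha=|S\cap A|,\quad b=|S\cap B|,\quad q=x(S)-k+1,\quad \gamma=\rho-\ell+1\ge0 .
\]
Then $|S|=2k+\pi-\tau-j$, $\alpha>k$ and $\tau\le k$. By \eqref{eq:inc} and \eqref{eq:set},
\begin{equation}\label{eq:hD}
h(D_S)\ge k(k-1)-(\alpha-k)q+k\big(b-x(S\cap B)\big)+(k-\tau)N .
\end{equation}
In particular $q>0$. Every neighbour of $S$ in $G$ lies in $D_S\cup\{u\}$. So summing the eigenvalue equations over $S$ gives
$\rho\,x(S)\le\alpha+(|S|-1)x(S)+jk+\tau N$. Substituting $\rho-|S|+1=\tau+j+1+\gamma$ and $\alpha=|S|-b$, we get
\begin{equation}\label{eq:N}
\tau N\ge(\tau+j+1)q+(\tau-1)k-1-\pi+b+\gamma\,x(S).
\end{equation}

Suppose that $\tau=k$. Then $\pi=1$ and $|S|=k+1$, so $S\subseteq A$. As $q\le2\le\kappa$, the lemma holds with (b).

Suppose that $2\le\tau\le k-1$, and put $r=k-\tau$. If $\pi=0$, then $N\ge q$ and $\alpha-k\le r$, so $h(D_S)\ge M$, a contradiction. If $\pi=1$, then $\alpha-k\le r+1$ and $q\le r+2$.
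We also have $x(S)\ge\tau$ and $r\gamma+\theta\ge1$. By \eqref{eq:hD} and \eqref{eq:N},
\[
h(D_S)-M\ge rN+\theta-(r+1)q\ge\frac r\tau\big(q+(\tau-1)k-2\big)+1-q .
\]
The right side is linear in $q$. It is positive at $q=0$, and it equals $r(k-2)-1\ge0$ at $q=r+2$. This is again a contradiction.

Hence $\tau=1$. Now $\alpha-k=k-1+\pi-j-b$, and \eqref{eq:N} gives $N\ge2q-1-\pi+b$. If $b\ge1+\pi$, or if $b=\pi=1$ and $N\ge1$, then $N\ge q$ and $\alpha-k\le k-1$, so $h(D_S)\ge M$.
If $b=\pi=1$ and $N=0$, then $q\le\frac12$. The vertex $w$ of $S\cap B$ then satisfies $\rho x_w\le x(S)+j<k+j$. So
\[
k(1-x_w)\ge\frac{k(k+1-j)}{2k+1}\ge\frac{k-1-j}{2}\ge(\alpha-k)q ,
\]
and once more $h(D_S)\ge M$. We conclude that $b=0$. Since $q\le\frac12(N+1+\pi)$ and $k-1+\pi\le2(k-1)$,
\[
k(k-1)-h(D_S)\le(k-1+\pi)q-(k-1)N\le\tfrac12(k-1+\pi)(1+\pi)=\kappa .
\]
Also $R\subseteq B$, so $|D_S\cap A|\le|S|+j=\ell-2$. It remains to exclude $\ell=6$. In that case $\gamma\ge1$, and \eqref{eq:N} gives $N\ge(2+\gamma)q-2+\gamma$. Hence
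\[
2-h(D_S)\le2q-N\le\frac{2(2-\gamma)}{2+\gamma}\le\frac4{4+\gamma}=\theta ,
\]
which contradicts $h(D_S)<M$.
\end{proof}

We are ready to prove the main theorem.

\medskip\noindent{\bf Proof of Theorem \ref{thm:main}.}
We keep the notation $A$, $B$, $x$. Since $\rho^2\ge m$, \eqref{eq:square} gives
\begin{equation}\label{eq:Nosal}
\sum_{w\in B}d_A(w)(1-x_w)+e(B)\le\sum_{vw\in E(G[A])}(x_v+x_w-1).
\end{equation}
Suppose that $A$ is independent. Then $e(B)=0$, and every $w\in B$ with a neighbour has $x_w=1$. Such a vertex is adjacent to all of $A$, because $x(A)=\rho$ and $x$ is positive on $A$.
So $G$ is complete bipartite apart from isolated vertices, which is excluded. Thus $A$ contains an edge, and $u$ lies on a triangle.

If $u$ lies on no $C_4$, then every other vertex has at most one neighbour in $A$, and \eqref{eq:square} gives $\rho^2\le|A|+\rho+|B|=\rho+n-1$. But $\rho>\rho(S(n,5))$ gives
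$\rho^2-\rho>2(n-2)$, a contradiction.

For $5\le t\le\ell$ we have $S(n,t)\subseteq S(n,\ell)$, so the hypotheses also hold with $t$ in place of $\ell$. It is therefore enough to find a good cycle.
Suppose that there is none. We show that $h(H)\ge M$, which contradicts $\rho>\rho(S(n,\ell))$.

\medskip
\underline{Case A: There is a large core.} By Lemma \ref{lem:core}, $\ell=2k+1$. Let $H_0$ be the union of the components of $H$ that contain a large core. Put
\[
A_0=A\cap V(H_0),\qquad B_0=B\cap V(H_0),\qquad W=\{w\in B_0:d_A(w)\ge2\}.
\]
Let $C$ be a large core. By Lemma \ref{lem:core}, each vertex of $C\cap A$ has at least $k$ neighbours in $C\cap B$, and each vertex of $C\cap B$ has at least $k+1$ neighbours in $C\cap A$.
In particular $|W|\ge k$. Moreover, a path of $G-u$ that ends in $C$ can be extended by an edge of $H[C]$ if it ends in $A$ and has at most $k-1$ vertices in $B$, or if it ends in $B$ and has at most $k$ vertices in $A$.

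We claim that $A_0$ is independent. Otherwise let $v_1\cdots v_r$ be a shortest path in $H$ from an end $v_1$ of an edge $v_0v_1$ inside $A_0$ to a large core. This path alternates between $A$ and $B$,
and it avoids $v_0$. By extending or truncating it we obtain a path $v_0v_1\cdots v_{2k-1}$ with both ends in $A$ and with $k+1$ vertices in $A$. Together with $u$, it forms a good cycle.

We claim that $W$ is independent in $G$ as well. Otherwise let $w,w'\in W$ be adjacent, and let $v_1\cdots v_r$ be a shortest path in $H$ from $\{w,w'\}$ to a large core, say with $v_1=w$.
This path is alternating and avoids $w'$, and the only possible neighbour of $w'$ in $A$ on it is $v_2$. So $w'$ has a neighbour $a\in A$ off the path. By extending or truncating we obtain a path
$aw'v_1\cdots v_{2k-2}$ with both ends in $A$ and with $k$ vertices in $A$. This again gives a good cycle.

Put $a_0=x(A_0)$ and $a_1=x(A\setminus A_0)=\rho-a_0$. The edges of $G[A]$ exist and lie in $A\setminus A_0$, so $a_1>0$. Since $G[A]$ has no path on $2k$ vertices, Theorem \ref{thm:EG} gives
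\[
\sum_{vw\in E(G[A])}\min\{x_v,x_w\}=\int_0^1e\big(\{v\in A\setminus A_0:x_v>s\}\big)\,ds\le(k-1)a_1 .
\]
As $x_v+x_w-1\le\min\{x_v,x_w\}$ and $W$ is independent, \eqref{eq:Nosal} implies
\begin{equation}\label{eq:cost}
\sum_{w\in W}\big(d_A(w)(1-x_w)+d_B(w)\big)\le(k-1)a_1 .
\end{equation}
For $w\in W$ we have $\rho x_w\le a_0+d_B(w)$, that is, $a_1x_w\le a_0(1-x_w)+d_B(w)$. Both $a_0$ and $d_A(w)$ are at most $|A_0|$, so
\[
a_1d_A(w)x_w\le|A_0|\big(d_A(w)(1-x_w)+d_B(w)\big).
\]
Summing over $W$, using \eqref{eq:cost} and dividing by $a_1$, we get $\sum_{w\in W}d_A(w)x_w\le(k-1)|A_0|$. Hence
\[
h(H_0)\ge(k-1)|A_0|+k|B_0|-\sum_{w\in W}d_A(w)x_w-|B_0\setminus W|\ge k|W|\ge k^2 .
\]
By Lemma \ref{lem:nonneg}, $h(H)\ge k^2>M$.

\medskip
\underline{Case B: There is no core.} For $z\in\mathbb R^A$, let $\eta(z)=(k-1)z(A)+\sum_{vw\in E(G[A])}(1-z_v-z_w)$. Then
\[
h(H)=\big((k-1)|A|+k|B|-e(H)\big)+\eta(x|_A)+\sum_{w\in B}d_A(w)(1-x_w).
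\]
Count each edge of $H$ at its later end in the order \eqref{eq:order}. The $i$th vertex contributes at least $\max\{0,k-i\}$ to the first bracket, which is therefore at least $\binom k2$.
In the same way, $(k-1)|Z|-e(Z)\ge\binom k2$ for every $Z\subseteq A$ with $|Z|\ge k-1$.

The vector $x|_A$ lies in the polytope $\{z\in[0,1]^A:z(A)\ge k-1\}$, whose vertices are the indicator vectors of these sets $Z$. At such a vertex, the affine function $\eta$ equals
$(k-1)|Z|-e(Z)+e(A\setminus Z)\ge\binom k2$. Thus $h(H)\ge2\binom k2\ge M$.

\medskip
\underline{Case C: Cores exist and all are small.} Extend each core to a maximal dense set $S$. If some $S$ has $h(D_S)\ge M$, we are done by Lemma \ref{lem:nonneg}. So Lemma \ref{lem:dense} applies to each $S$.
In particular, $D_S$ is the component of $H$ containing the core, and every component that contains a core has $h\ge k(k-1)-\kappa$.

Suppose that some $S$ satisfies (a). Since $\ell\ne6$, we have $2\kappa\le k(k-1)$ and $\kappa\le2k-3$. If a second component contains a core, then $h(H)\ge2k(k-1)-2\kappa\ge M$.
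So assume that none does. We have $x(A\setminus D_S)\ge\rho-(\ell-2)\ge1$, while a vertex of $A$ that is isolated in $H$ has weight $1/\rho$. Hence at least two vertices of $H$ lie outside $D_S$.
Lemma \ref{lem:nonneg} now gives $h(H)\ge k(k-1)-\kappa+2k-3\ge M$.

We are left with the case that every $S$ satisfies (b). Then $\ell=2k+2$, and every core is a maximal dense set, lies in $A$, and is a clique on $k+1$ vertices. By \eqref{eq:set}, each core has $h\ge k(k-1)-2\ge0$.
Fix a core $S$, put $q=x(S)-k+1\le2$, and let $\Delta$ be the sum of the increments in the order \eqref{eq:order}. Then
\[
h(H)\ge k(k-1)-q+\Delta .
\]
By the maximality of $S$, each vertex of $A\setminus S$ has at most $k-1$ neighbours in $S$. If $S$ has no neighbour in $B$, it follows that
\[
\rho\,x(S)\le k+1+k\,x(S)+(k-1)\big(\rho-x(S)\big).
\]
This says that $q\le\theta$, so $h(H)\ge M$. We are also done if $\Delta\ge2-\theta$. Assume therefore that $\Delta<2-\theta$ and that some $w_1\in B$ has a neighbour in $S$.

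Let $w\in B$, and let $\xi$ be the total weight of its neighbours in $A$ that come after it in the order. By \eqref{eq:inc}, each such neighbour $v$ has increment at least $x_v$, and $w$ has increment at least $k(1-x_w)$.
So $k(1-x_w)+\xi\le\Delta$. Since $\rho x_w\le k+\xi+d_B(w)$ and $\rho\ge2k+1$,
\[
d_B(w)\ge\rho-k-\frac\rho k\Delta>\rho\Big(1-\frac2k\Big)-k+2\ge k-1-\frac2k\ge k-2 .
\]
Thus $\delta(G[B])\ge k-1$, and $G[B]$ has a path $w_1\cdots w_k$.

The increment of $w\in B$ is also at least $k-d_A(w)$, and $\Delta<2$. So every vertex of $B$ has a neighbour in $A$, and all but at most one have two. Consequently $w_1$ and $w_k$ have distinct neighbours in $A$,
at least one of which is in $S$. Call them $a\in S$ and $a'$. As $S\cup\{u\}$ is a clique on $k+2$ vertices and $a'u$ is an edge, there is an $a$--$a'$ path through $u$ with exactly $k+2$ vertices, all in $S\cup\{u,a'\}$.
Together with $w_1\cdots w_k$ it forms a good cycle. This contradiction finishes the proof. \hfill$\square$

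\medskip\noindent{\bf Proof of Corollary \ref{cor}.}
The case $t=3$ is Nosal's theorem. For $t\ge4$, put $k=\lfloor t/2\rfloor$ and $f(z)=z^2-(k-1)z-k(n-k)$. By Theorem \ref{thm:main} with $\ell=2k+1$, it suffices to show that $\rho\ge2k$ and $f(\rho)>0$.

In the first statement, $k/n$ is at most the smaller root of $y^2-(1+c)y+c^2$. This root is at most $c/2$, because $c\le\frac23$. So $\rho\ge cn\ge2k$, and
$f(\rho)\ge f(cn)=k^2-(1+c)kn+c^2n^2+cn>0$.

In the second statement, $k\le\frac{3-\sqrt5}{4}n$ and $n\ge11$. The number $\rho_0=\sqrt{\lfloor n^2/4\rfloor}$ satisfies $2k\le\rho_0\le n/2$, and
\[
f(\rho)>f(\rho_0)\ge\Big(k^2-\frac32kn+\frac{n^2}{4}\Big)+\rho_0-\frac14>0. \tag*{$\square$}
\]

\bigskip
\noindent{\bf Concluding remarks}

\medskip
The hypothesis $\rho\ge\sqrt m$ was used only for the triangle and in Case A. In that case $u$ is joined to the vertices of $A_0$ by edges that lie in no triangle.
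So the hypothesis can be replaced by the assumption that every edge at $u$ lies in a triangle, and it is not needed for the cycles of even length.
We do not know whether $m$ can be replaced in Theorem \ref{thm:main} by the maximum number of edges in a bipartite subgraph of $G$, with the first inequality made strict.

\end{document}
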